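\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inte}{int}

\title{From Weak Dual Pairs to Dual Pairs in Dirac--Jacobi Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

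\begin{document}

\begin{abstract}
Schnitzer and Tortorella proved that weak dual pairs define an equivalence relation on Dirac--Jacobi manifolds. We show that the word ``weak'' can be removed, while keeping control of the topology of the fibers. There are two main results.
1) A weak dual pair with $k$-connected fibers can be replaced by a Hausdorff dual pair with $k$-connected fibers whenever its legs have dimension at least $2k+1$. For $k=1$ this holds in all dimensions. No integrability or regularity is assumed.
2) On Dirac--Jacobi manifolds of positive dimension, dual pairs with $k$-connected fibers define an equivalence relation if and only if $k\le1$.
The same methods apply to dual pairs of Dirac and Poisson manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic dual pairs were introduced into Poisson geometry by Weinstein~\cite{W}. A full dual pair with connected fibers matches the symplectic leaves of its legs. If it is also complete and its fibers are simply connected, it is a Morita equivalence in the sense of Xu~\cite{Xu}. Completeness forces the legs to be integrable, and Crainic and Fernandes~\cite{CF2} asked for a notion that works for all Poisson manifolds. The weak equivalences studied in~\cite{CF2,Gi,Vil} no longer ask for a symplectic manifold in the middle.

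The difficulty lies in composition. The fiber product of two dual pairs is too large, and has to be reduced along a foliation whose leaf space need not be a manifold. Reduction is therefore carried out under regularity assumptions~\cite{BR,FM,La}. Frejlich and M\u{a}rcu\c{t}~\cite{FM} introduced \emph{weak dual pairs} of Dirac manifolds, which compose without reduction. Schnitzer and Tortorella~\cite{ST} developed the Dirac--Jacobi version, which includes the full contact dual pairs of~\cite{BSTV}. Their first main theorem says that weak dual pairs define an equivalence relation.

This paper shows that dual pairs themselves suffice. Instead of dividing by the foliation, we construct a transversal to it on which both maps have highly connected fibers.

Unless stated otherwise, manifolds are Hausdorff, second countable and of pure dimension, but possibly disconnected. Throughout, $k\ge-1$ is an integer, and $(-1)$-connected means nonempty. A \emph{gauge span} is a pair of surjective submersions along which two Dirac--Jacobi structures pull back to gauge equivalent ones (Definition~\ref{def:span}).

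\begin{theorem*}[{\bf A}]
For Dirac--Jacobi manifolds $(M_i,L_i,\calL_i)$, $i=0,1$, both of dimension at least $2k+1$, the following are equivalent:
\begin{enumerate}
\item they fit in a gauge span with $k$-connected fibers;
\item they fit in a weak dual pair with $k$-connected fibers;
\item they fit in a dual pair with $k$-connected fibers.
\end{enumerate}
\end{theorem*}

\noindent In the case relevant to Morita equivalence, the hypothesis on the dimensions can be dropped.

\begin{theorem*}[{\bf B}]
For $k=1$, the three conditions are equivalent for all Dirac--Jacobi manifolds.
\end{theorem*}

\noindent Together with two counterexamples, this settles the question of transitivity for every $k$.

\begin{theorem*}[{\bf C}]
Fitting in a dual pair with $k$-connected fibers is an equivalence relation
\begin{enumerate}
\item on all Dirac--Jacobi manifolds if and only if $k=-1$ or $k=1$;
\item on those of positive dimension if and only if $k\le1$.
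\end{enumerate}
\end{theorem*}

\noindent The case $k=-1$ strengthens~\cite[Theorem A]{ST}. It also corrects the remark in~\cite[\S5.2]{ST} that dual pairs do not give a transitive relation: only the fiber product construction fails. The case $k=0$ is the setting of the leaf correspondence~\cite[Theorem C]{ST}. A dual pair with Jacobi legs is a full contact dual pair~\cite[Remark 4.2]{ST}. So full contact dual pairs with $1$-connected fibers define an equivalence relation on all Jacobi manifolds, integrable or not.

\begin{theorem*}[{\bf D}]
For Dirac manifolds, the three conditions of Theorem A are equivalent if both dimensions are at least $2k+2$. For $k=1$ they are also equivalent if one dimension is at most $2$. In particular, full symplectic dual pairs with connected (resp.\ $1$-connected) fibers define an equivalence relation on Poisson manifolds of dimension at least $2$ (resp.\ different from $3$).
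\end{theorem*}

\noindent We do not settle the remaining three-dimensional case of Theorem D, nor the best dimension bound in Theorem A when $k\ge2$.

The proof of Theorem A attaches thin handles while preserving a partial convexity. This device is borrowed from Riemannian and complex geometry~\cite{Fo,Sha}, and a related condition on leafwise critical points appears in~\cite{Be}. The proof of Theorem B uses the familiar link between non-Hausdorff integrations and vanishing cycles (see~\cite{dHL}).

Section~\ref{sec:review} reviews dual pairs and compares them with gauge spans. Sections~\ref{sec:slices}, \ref{sec:low} and~\ref{sec:counter} prove Theorems A, B and C, respectively. Appendix~\ref{sec:Dirac} treats Dirac manifolds.

\section{A Review of Dual Pairs in Dirac--Jacobi Geometry}\label{sec:review}

\subsection{Gauge Spans and Dual Pairs}
We follow the conventions of~\cite{ST,Vit}. For a line bundle $L\to M$, let $DL$ be its gauge algebroid and $\sigma\colon DL\to TM$ the symbol. A Dirac--Jacobi structure is an involutive Lagrangian subbundle $\calL\subset DL\oplus J^1L$. It is a Lie algebroid of rank $\dim M+1$, whose anchor we write as $v\mapsto v^\sharp$ and whose orbits we call leaves. For a fiberwise invertible line bundle morphism $\Phi$ and a closed Atiyah $2$-form $\varpi$, put
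\[
\Phi^!\calL=\{(\delta,(D\Phi)^*\alpha)\mid(D\Phi(\delta),\alpha)\in\calL\},\qquad
\calL^\varpi=\{(\delta,\alpha+\iota_\delta\varpi)\mid(\delta,\alpha)\in\calL\}.
\]
Pull-back is functorial, and $\Phi^!(\calL^\varpi)=(\Phi^!\calL)^{\Phi^*\varpi}$.

\begin{definition}\label{def:span}
A \emph{gauge span} between $(M_0,L_0,\calL_0)$ and $(M_1,L_1,\calL_1)$ consists of a line bundle $L\to M$, a closed Atiyah $2$-form $\varpi$ on $L$, and fiberwise invertible morphisms $\Phi_i\colon L\to L_i$ covering surjective submersions $\varphi_i\colon M\to M_i$, such that
\[
\Phi_0^!\calL_0=(\Phi_1^!\calL_1)^\varpi.
\]
Its \emph{fibers} are those of $\varphi_0$ and $\varphi_1$.
\end{definition}

The symbol identifies $\ker D\Phi_i$ with $\ker T\varphi_i$. If $\delta\in\ker D\Phi_1$, then $\iota_\delta\varpi=(D\Phi_0)^*\alpha$ for a unique $\alpha$, and $\kappa_0(\delta):=(D\Phi_0(\delta),\alpha)$ lies in $\calL_0$. Exchanging the indices and replacing $\varpi$ by $-\varpi$ defines $\kappa_1$. The vector bundle maps
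\[
\kappa_0\colon\ker T\varphi_1\to\varphi_0^*\calL_0,\qquad
\kappa_1\colon\ker T\varphi_0\to\varphi_1^*\calL_1
\]
have the same kernel $K=\sigma(\ker D\Phi_0\cap\ker\varpi\cap\ker D\Phi_1)$. By~\cite[Proposition 5.2]{ST}, a \emph{weak dual pair} with legs $\calL_0$ and $\calL_1^{\mathrm{opp}}$ is precisely a gauge span with
\[
\operatorname{rank}K=\dim M-\dim M_0-\dim M_1-1,
\]
and it is a \emph{dual pair} if this rank is zero. Counting ranks, a gauge span is a weak dual pair (resp.\ a dual pair) if and only if one, hence each, $\kappa_i$ is surjective (resp.\ bijective).

\subsection{Connectivity of the Fibers}
Submersions are Serre microfibrations, so~\cite[Proposition 2.6]{GRW} gives the following.

\begin{lemma}\label{lem:sub}
A submersion with $k$-connected fibers induces a bijection on $\pi_j$ for $j\le k$ and a surjection on $\pi_{k+1}$. In particular, such submersions are closed under composition.
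\end{lemma}

\begin{lemma}\label{lem:self}
Every Dirac--Jacobi manifold $(M_0,L_0,\calL_0)$ has a self-dual pair with contractible fibers.
\end{lemma}

\begin{proof}
By~\cite[Theorem 6.7]{ST} there is a self-dual pair on a neighborhood $U$ of the zero section of $\calL_0$, with both $\varphi_i$ equal to the identity on the zero section. Let $q$ be the squared norm of a bundle metric. The exponential map of the fibers of $\varphi_i$ identifies a closed neighborhood $U_i$ of the zero section with a disc bundle with projection $\varphi_i$. Choose $U_i$ so thin that $q$ has positive definite Hessian on each disc. If $\eps\colon U\to(0,\infty)$ is small in the Whitney $C^2$ topology, then $q-\eps$ has the same property and $\{q<\eps\}\subset U_0\cap U_1$. On this open set, the fibers of both maps are nonempty convex subsets of the discs.
\end{proof}

\begin{proposition}\label{prop:weak}
Fitting in a gauge span with $k$-connected fibers is an equivalence relation. It coincides with fitting in a weak dual pair with $k$-connected fibers.
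\end{proposition}

\begin{proof}
Reflexivity and symmetry are clear. As in~\cite{FM,ST}, compose $M_0\leftarrow M\to M_1$ and $M_1\leftarrow M'\to M_2$ by equipping $M\times_{M_1}M'$ with the pull-back of $L_1$ and the sum of the pulled-back forms. This is a gauge span, and it has $k$-connected fibers by Lemma~\ref{lem:sub}. Its map $\kappa_0$ sends $(\delta,0)$ to $\kappa_0(\delta)$ for $\delta\in\ker T\varphi_1$. So the composite is a weak dual pair if the first factor is one, and by symmetry also if the second is. To conclude, compose a given gauge span with the self-dual pair of Lemma~\ref{lem:self}.
\end{proof}

\section{Slices with Highly Connected Fibers}\label{sec:slices}

\subsection{The Slice Theorem}
Fix submersions $\varphi_i\colon M\to M_i$, $i=0,1$, with $k$-connected fibers. Fix also a subbundle $K\subset\ker T\varphi_0\cap\ker T\varphi_1$ of corank $d$ in $TM$, and put $n_i=d-\dim M_i$.

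\begin{definition}
A \emph{slice} is a smooth map $f\colon\Sigma\to M$, not necessarily injective, which induces an isomorphism $T\Sigma\to f^*(TM/K)$. The maps $p_i=\varphi_i\circ f$ are then submersions with $n_i$-dimensional fibers. A \emph{fiber} of the slice is a fiber of either $p_i$.
\end{definition}

\begin{theorem}\label{thm:slice}
If $n_0,n_1\ge2k+2$, there is a slice for which $p_0$ and $p_1$ are surjective with $k$-connected fibers.
\end{theorem}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:weak}, only $(2)\Rightarrow(3)$ remains. In a weak dual pair, $n_0=\dim M_1+1$ and $n_1=\dim M_0+1$. Pull back $L$, $\varpi$ and the $\Phi_i$ along a slice given by Theorem~\ref{thm:slice}. The result is a gauge span with $k$-connected fibers. Its map $\kappa_0$ is the composite of the isomorphisms
\[
\ker Tp_1\longrightarrow f^*(\ker T\varphi_1/K)\longrightarrow p_0^*\calL_0,
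\]
so it is a dual pair.
\end{proof}

For the rest of this section, assume $n_0,n_1\ge2k+2$. We will kill spheres in the fibers by attaching handles. A handle attached for $p_0$ also changes the fibers of $p_1$, and the following condition keeps both under control.

\begin{definition}
A \emph{stage} is a slice $(\Sigma,f)$ with a smooth function $\rho\colon\Sigma\to\R$ such that
\begin{enumerate}
\item $\{\rho\le c\}$ is compact for some $c>0$;
\item for every fiber $F$, the Hessian of $\rho|_F$ at each of its critical points is positive definite on a subspace of dimension $k+1$.
\end{enumerate}
Its \emph{core} is $\Sigma^-=\{\rho<0\}$. An \emph{extension} is a stage whose core contains $\Sigma^-$ as an open subset, compatibly with the maps to $M$.
\end{definition}

A \emph{family of $j$-spheres} for $p_i$ is a continuous map $\varsigma\colon Q\times S^j\to\Sigma^-$ with $p_i\varsigma(u,\cdot)=u$, where $Q$ is a compact subset of a chart of $M_i$. It \emph{dies} in an extension if each $\varsigma_u=\varsigma(u,\cdot)$ extends to a disc in the corresponding fiber of the new core. For $j=-1$ this means that these fibers are nonempty.

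\begin{proposition}\label{prop:kill}
For $-1\le j\le k$, every family of $j$-spheres dies in some extension.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
A sphere in a fiber of a core extends to a family over a compact neighborhood of its base point. Every nearby sphere contained in a fiber is homotopic, in that fiber, to a member of this family. The space of spheres contained in fibers is second countable. Hence, for each stage, countably many families represent all homotopy classes of spheres of dimension $\le k$ in all fibers of the core.

Start from the empty stage and apply Proposition~\ref{prop:kill} repeatedly, using a diagonal enumeration so that each of these families, for each stage, is eventually treated. The increasing union of the cores is Hausdorff and second countable, and it is a slice. Any sphere of dimension $\le k$ in one of its fibers lies in some core, and so bounds a disc in the same fiber of a later one.
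\end{proof}

\subsection{Attaching Thin Handles}

\begin{proof}[Proof of Proposition~\ref{prop:kill}]
By symmetry, let $\varsigma$ be a family for $p_0$. If $j=-1$, add finitely many disjoint small $d$-balls transverse to $K$, with functions of the form $|y|^2-\eps^2$, whose cores project onto a cover of $Q$. Now let $j\ge0$.

\smallskip\noindent\emph{Step 1: making the tangencies avoidable.}
Condition (2) is $C^2$-open over compact sets. So we may replace $\Sigma$ by $\{\rho<c\}$ and $\rho$ by any small perturbation of $\rho-c/2$; this is an extension. Let $T_i$ be the set where $\rho=0$ and $d\rho$ vanishes on $\ker Tp_i$, and let $T=T_0\cup T_1$.

Put $e=k+2$, so that $e\le n_0,n_1$. Cover $\Sigma$ by countably many charts $\R^{d-e}\times\R^e$ in which $p_0$ is the projection onto the first $\dim M_0$ coordinates. The condition that $d+1$ distinct points lie in $T_i$ and in one plaque $\{\mathrm{pt}\}\times\R^e$ has codimension
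\[
d(d-e)+(d+1)(n_i+1)>(d+1)d
\]
in the space of multijets of $\rho$. By multijet transversality, we may assume that $T$ meets every plaque in a finite set.

If $O=O'\times O''$ is a coordinate box in a $p_0$-fiber $F$, with $O''\subset\R^e$, then $O\setminus T\to O'$ has $k$-connected fibers. Thus $O\setminus T$ is $k$-connected by Lemma~\ref{lem:sub}. Induction over the skeleta of a fine triangulation now shows that every map from a compact manifold of dimension $\le k+1$ to $F$ can be approximated by maps missing $T$.

\smallskip\noindent\emph{Step 2: filling discs.}
Fix $b\in Q$, and put $F=p_0^{-1}(b)$ and $M_b=\varphi_0^{-1}(b)$. Approximate $\rho|_F$ by a Morse function on the compact set $F\cap\{\rho\le c\}$, with $c$ as in (1) for the new stage. By (2), the stable manifolds of its upward gradient flow have codimension at least $k+1$. A generic $j$-sphere misses them, and flows into $\{\rho>0\}$. We obtain a map
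\[
h\colon A=S^j\times[0,1]\longrightarrow F
\]
such that $h(\cdot,0)$ is homotopic to $\varsigma_b$ in $F\cap\Sigma^-$ and $\rho\circ h(\cdot,1)>0$. By Step 1, we can make $h$ miss $T$. Since $n_0\ge2j+2$, a further generic perturbation makes $h$ an immersion, makes $0$ a regular value of $\rho\circ h$, and makes $h$ injective on $(\rho\circ h)^{-1}(0)$.

Regard $A$ as a collar in a $(j+1)$-disc $\Delta$ with $\partial\Delta=S^j\times\{0\}$. As $M_b$ is $k$-connected, $f\circ h$ extends to $g\colon\Delta\to M_b$. Non-injective linear maps $\R^{j+1}\to\R^{n_0}$ have codimension $n_0-j>j+1$. So, after a perturbation away from $A$, the map $T\Delta\to g^*(TM_b/K)$ is injective. Its cokernel is trivial, since $\Delta$ is contractible. Lift a frame of the cokernel to vector fields along $g$ which are tangent to $M_b$ and, near $A$, come from $TF$.

Let $Y=U\times B$, where $U$ is a small coordinate ball around $b$ and $B$ is a small ball around $0\in\R^{n_0-j-1}$. Exponentiate the frame in the fiber, and transport to nearby fibers with a connection. Doing this in $\Sigma$ and in $M$ gives maps
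\[
H\colon A\times Y\to\Sigma,\qquad G\colon\Delta\times Y\to M,\qquad p_0H(x,u,z)=\varphi_0G(x,u,z)=u,
\]
where $H$ is defined on a slightly longer collar. Along $(u,z)=(b,0)$, the maps $f\circ H$ and $G$ have the same values and the same $z$-derivatives. Interpolating along short geodesics in the fibers of $\varphi_0$, we arrange that $G=f\circ H$ on $A\times Y$. After shrinking $Y$, the map $G$ is a slice and $H$ is a local diffeomorphism.

Extend $\rho\circ h$ to a smooth function $r$ on $\Delta$, positive outside $A$. By the implicit function theorem, a $Y$-dependent reparametrization of $\Delta$ gives $\rho\circ H=r$ near $r^{-1}(0)\times Y$. Shrinking $Y$ again, we find $\eta>0$ such that $R=\{|r|\le\eta\}$ lies in the interior of $A$ and:
\begin{itemize}
\item[(a)] $H$ embeds $R\times Y$, where $\rho\circ H=r$ and $dr$ is nonzero on the tangent space of every fiber of $p_0$ and of $p_1$;
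\item[(b)] $H$ maps $\{r<0\}\times Y$ into $\Sigma^-$;
\item[(c)] for $u\in U\cap Q$ and $z\in B$, the sphere $H|_{\partial\Delta\times\{(u,z)\}}$ is homotopic to $\varsigma_u$ in its fiber of $\Sigma^-$.
\end{itemize}
The last part of (a) holds because $h$ misses $T$. We may assume that all this holds on a neighborhood of $\overline Y$.

By compactness, finitely many such data, indexed by $\alpha$, admit compact sets $Q_\alpha\subset U_\alpha$ covering $Q$. These data are now fixed. The constants below depend only on them.

\smallskip\noindent\emph{Step 3: disjoint attaching regions.}
For small $\eps>0$, choose a maximal $\eps$-separated subset of each $Q_\alpha$, and list all the chosen points as $u_1,u_2,\dots$. For each $u_a$ we use the data of its own $\alpha$. We claim that there are $z_a\in\frac12B$ such that, with $Y_a$ the open ball of radius $2\eps$ around $y_a=(u_a,z_a)$, the sets
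\[
W_a=H\big(\{|r|<2\eps^2\}\times Y_a\big)\subset\Sigma
\]
are pairwise disjoint.

Choose the $z_a$ successively. An earlier $W_{a'}$ matters only if $|u_a-u_{a'}|<4\eps$, and the number of such $a'$ is bounded independently of $\eps$. Each $W_{a'}$ is covered by $O(\eps^{-j})$ balls of radius $O(\eps)$, because $r^{-1}(0)$ is a compact $j$-manifold. Since $H^{-1}$ is Lipschitz on $H(R\times\overline Y)$, each of these balls excludes a set of values $z_a$ of diameter $O(\eps)$. The excluded volume in $B$ is therefore $O(\eps^{n_0-2j-1})=O(\eps)$. This proves the claim.

\smallskip\noindent\emph{Step 4: the extension.}
Form $\Sigma'$ by gluing the handles $E_a=\{r>-2\eps^2\}\times Y_a$ to $\{\rho<2\eps^2\}$ along the $W_a$, using $H$. The gluing maps have closed graphs: a sequence in the gluing region that converges to its frontier in $E_a$ has $\rho\to2\eps^2$. So $\Sigma'$ is Hausdorff. The maps $f$ and $G$ make it a slice.

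Let $\chi$ be a smooth convex function equal to $|\tau|$ for $|\tau|\ge\eps^2/2$, and put $\mu(r,q)=\frac12(r+q-\chi(r-q))$. Then
\[
\min(r,q)-\eps^2/2\le\mu\le\min(r,q),\qquad\mu_r,\mu_q\ge0,\qquad\mu_r+\mu_q=1.
\]
Define $\rho'=\mu(r,q_a)$ on $E_a$, where $q_a=|y-y_a|^2-\eps^2$, and $\rho'=\rho$ elsewhere. On $W_a$ we have $\rho'=\rho$ outside $\{q_a\le r+\eps^2/2\}$, and this set is closed in $\{\rho<2\eps^2\}$. Hence $\rho'$ is smooth. The closed set $\{\rho'\le\eps^2\}$ lies in the union of the compact sets $\{\rho\le\frac32\eps^2\}$ and $\{r\ge0,\ q_a\le\frac32\eps^2\}$. This gives (1).

To check (2), consider a critical point in $E_a$ of $\rho'|_F$, where $F$ is now a fiber of either $p_i$. At this point
\[
\mu_r\,dr+\mu_q\,dq_a=0\quad\text{on }TF,\qquad |dq_a|\le4\eps.
\]
If $\mu_r\ne0$, then $|r|<4\eps^2\le\eta$, and (a) bounds the norm of $dr|_{TF}$ from below. In all cases, therefore, $\mu_r=O(\eps)$.

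The vectors $w\in TF$ with zero $\Delta$-component form a subspace of dimension at least $n_i-j-1\ge k+1$. They satisfy $dr(w)=0$, hence also $dq_a(w)=0$. So the second derivatives of $\mu$ do not contribute to the Hessian on this subspace. For a product metric on $\Delta\times Y$ the fibers have bounded second fundamental forms, and we get
\[
\operatorname{Hess}(\rho'|_F)(w,w)=\mu_r\,O(|w|^2)+\mu_q\,(2+O(\eps))|w|^2=(2+O(\eps))|w|^2.
\]
Thus $\Sigma'$ is a stage for small $\eps$. It is an extension because $\rho'\le\rho$.

Finally, given $u\in Q$, choose $a$ with $|u-u_a|<\eps$. Then $q_a(u,z_a)<0$. By (b), the disc $\Delta\times\{(u,z_a)\}$ maps into the fiber of the new core over $u$. By (c), the family $\varsigma$ dies.
\end{proof}

\section{Simply Connected Fibers in Low Dimensions}\label{sec:low}

In this section we prove Theorem B. By Theorem A and Proposition~\ref{prop:weak}, it suffices to start from a weak dual pair with $1$-connected fibers and $\dim M_0\le2$. The components of $M_0$, $M$ and $M_1$ correspond, so we assume them connected. We first construct a dual pair which may fail to be Hausdorff, and then repair it. Here compact sets are not required to be Hausdorff.

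\subsection{The Bimodule}
A Lie algebroid is integrable if its monodromy groups, which are quotients of the groups $\pi_2$ of its leaves, are locally uniformly discrete~\cite{CF1}. All leaves of $\calL_0$ have $\pi_2=0$, unless $M_0$ is $S^2$ or $\R P^2$ and is a single leaf. In that case the monodromy is a cyclic subgroup of $\R$. Hence $\calL_0$ is integrable.

Let $G\rightrightarrows M_0$ be its integration with $1$-connected source fibers, with source $\bs$ and target $\bt$. These fibers are Hausdorff, although $G$ need not be. By~\cite[\S10]{Vit} (see also~\cite{IW}), $G$ is a precontact groupoid. So $(\bt,\bs)$ is a possibly non-Hausdorff self-dual pair~\cite[Theorem 4.9]{ST}. By multiplicativity, its maps $\kappa_0^G$ and $\kappa_1^G$ are respectively right and left invariant.

\begin{lemma}\label{lem:P}
There is a principal $G$-bundle $p_1\colon P\to M_1$, with moment map $p_0\colon P\to M_0$, which carries a possibly non-Hausdorff dual pair with Hausdorff $1$-connected fibers.
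\end{lemma}

\begin{proof}
The composite $X=\{(g,m)\in G\times M\mid\bs(g)=\varphi_0(m)\}$ is a weak dual pair and a principal $G$-bundle over $M$. Its kernel is
\[
K_X=\{(\delta,\delta')\in\ker T\bt\times\ker T\varphi_1\mid\kappa_1^G(\delta)=\kappa_0(\delta')\}.
\]
This is involutive because the $2$-form is closed. As $\kappa_1^G$ is a left invariant isomorphism, $K_X$ is a flat invariant connection along the fibers of $\varphi_1$. These are $1$-connected, so each leaf of $K_X$ projects diffeomorphically onto one of them. The leaf space $P$ is thus a principal $G$-bundle over $M_1$, locally the pull-back of $X$ along a local section of $\varphi_1$. By the definition of $K_X$, the line bundle, the morphisms and the form descend to $P$. The induced $\kappa_i$ are bijective.

The fibers of $p_1$ are diffeomorphic to source fibers of $G$. The fiber $p_0^{-1}(x)$ is a principal bundle over a leaf of $M_1$ for the isotropy group $G_x$, so it is Hausdorff. By Lemma~\ref{lem:sub}, the manifold $\bt^{-1}(x)\times_{M_0}M$ is $1$-connected. It submerses onto $p_0^{-1}(x)$ with connected fibers, so $p_0^{-1}(x)$ is $1$-connected too.
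\end{proof}

It remains to find a Hausdorff manifold $\Sigma$ and a local diffeomorphism $\Sigma\to P$ such that both maps $\Sigma\to M_i$ have $1$-connected fibers.

If a sequence $\xi_j\in P$ has two distinct limits, these have the form $\xi$ and $n\xi$ with $n\in G_x\setminus\{1_x\}$. Continuity of division in $P$ gives
\begin{equation}\label{eq:nonsep}
1_{x_j}\longrightarrow n\neq1_x,\qquad x_j\longrightarrow x,
\end{equation}
where $x_j=p_0(\xi_j)$. Transitive Lie groupoids are Hausdorff. So we can take $\Sigma=P$ if $M_0$ is a single leaf, and we exclude this case from now on.

\subsection{Non-Separated Arrows}
Let $\g_x$ be the isotropy algebra at $x$. Extend $v\in\g_x$ to a section of $\calL_0$. It defines an endomorphism $\ad_v$ of $\calL_{0,x}$, and we let $B_v$ be the linearization of $v^\sharp$ at $x$. Call $v$ \emph{real} if both have only real eigenvalues.

If $\dim M_0=1$, or if the leaf through $x$ is one-dimensional, then $\dim\g_x\le2$ and every $v$ is real. Indeed, $\ad_v$ preserves the flag $\R v\subset\g_x\subset\calL_{0,x}$, and $B_v$ preserves the tangent space of the leaf.

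Suppose instead that $\{x\}$ is a leaf of a surface. Then $\g_x$ contains $\mathfrak i=T_x^*M_0\otimes L_{0,x}$ with codimension one. The formula for the bracket shows that $\mathfrak i$ is an ideal, on which $\ad_v$ is the transpose of $B_v$ plus a scalar. The scalar vanishes for $v\in\mathfrak i$. Call $x$ \emph{elliptic} if some $B_{v_0}$ has non-real eigenvalues. In that case $\mathfrak i$ has no invariant line, so it is abelian, and $B_v=0$ for $v\in\mathfrak i$. If $x$ is not elliptic, every $v$ is real.

In particular, all isotropy algebras are solvable. The leaves have $\pi_2=0$, so the identity components $G_x^0$ are simply connected. Hence they are contractible and contain no circle subgroups. If every $v\in\g_x$ is real, then $\exp\colon\g_x\to G_x^0$ is onto.

We will twice use the following observation.
\begin{itemize}
\item[$(*)$] Let $g_j\to g$ in $G$, and let $g$ be reached from a unit by the right invariant flow of a time-dependent section. Then $g_j$ is reached from a unit by the same flow, followed by the time-one flow of a section $w_j$, with $w_j\to0$. The base paths $\gamma_j$ are trajectories of leaf-preserving isotopies that converge in $C^1$, and they tend to the base path $\gamma$ of $g$.
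\end{itemize}

A \emph{disc leaf} is a leaf $\calS\cong\R^2$ which is a relatively compact component of $M_0\setminus c$, where $c$ is a point leaf or a circle leaf. We call $c$ its \emph{frontier}.

\begin{lemma}\label{lem:nonsep}
If~\eqref{eq:nonsep} holds, then infinitely many $x_j$ lie in one disc leaf, whose frontier is the leaf $c$ through $x$. If $c$ is a circle, then $n\notin G_x^0$.
\end{lemma}

\begin{proof}
The leaf $c$ is not open, since $G$ is Hausdorff over an open leaf.

We first show that $n\ne\exp v$ for real $v$. Suppose otherwise. Use a local frame near $x$ to regard vectors $w\in\calL_{0,x}$ as sections, and let $E(y,w)\in G$ be the image of $1_y$ under the time-one flow of $w$. Up to an isomorphism, the derivative of $E$ in $w$ at $(x,v)$ is $\int_0^1e^{\tau\ad_v}d\tau$, which is invertible. So $1_{x_j}=E(x_j,v_j)$ with $v_j\to v\ne0$. The trajectory $\beta_j$ of $v_j^\sharp$ through $x_j$ is thus $1$-periodic. It is not constant, since $G^0_{x_j}$ has no circle subgroup. Along a subsequence, $\dot\beta_j(\tau)/|\dot\beta_j(0)|$ converges uniformly to $e^{\tau B_v}\zeta$ with $|\zeta|=1$. Hence $\int_0^1e^{\tau B_v}\zeta\,d\tau=0$, which is impossible when $B_v$ has real spectrum.

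It follows that $M_0$ is a surface and that one of two cases occurs.
\begin{itemize}
\item The leaf $c$ is one-dimensional and $n\notin G_x^0$. Since $\pi_0(G_x)=\pi_1(c)$, the leaf is a circle.
\item The point $x$ is elliptic, and $n=\exp(v)\exp(\lambda v_0)$ with $v\in\mathfrak i$ and $\lambda\ne0$.
\end{itemize}
Apply $(*)$ to $1_{x_j}\to n$, using this factorization in the second case. The $\gamma_j$ are loops which lift to loops in source fibers. So they are null-homotopic in their leaves.

Let $U$ be a tubular neighborhood of $c$. For large $j$, the loop $\gamma_j$ is essential in $U\setminus c$. In the first case this holds because $\gamma$ is essential in $c$, which also excludes $x_j\in c$. In the second case, take coordinates centered at $x$. The rescaled loops $\gamma_j/|x_j|$ subconverge, up to parametrization, to a loop $e^{\tau\lambda B_{v_0}}\zeta$, whose argument is strictly monotone.

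Let $\calS$ be a component of $M_0\setminus c$ containing infinitely many $\gamma_j$. One of its annular ends at $c$ is not $\pi_1$-injective. As $\pi_1(\calS)$ is free, the core of this annulus is null-homotopic, so it bounds a disc in $\calS$~\cite{Ep}. Thus $\calS$ is a relatively compact open disc. The loops $\gamma_j$ eventually have nonzero winding number around any given point of $\calS$, so their leaves contain that point. Any two points of $\calS$ therefore lie in a common leaf, and $\calS$ is a disc leaf.
\end{proof}

An arrow over a circle leaf $c$ determines a homotopy class of paths in $c$. Call it \emph{long} if every path in this class covers $c$.

\begin{lemma}\label{lem:finite}
A compact subset of $G$ contains long arrows over the frontiers of only finitely many disc leaves.
\end{lemma}

\begin{proof}
Otherwise there are long arrows $g_j\to g$ over distinct circles $c_j$, each the frontier of a disc leaf. The paths $\gamma_j$ of $(*)$ cover the $c_j$. The leaf $c$ containing $\gamma$ is not open, and we may assume that $c\ne c_j$.

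Suppose that $c$ is one-dimensional. For large $j$, the curve $c_j$ lies in a tubular neighborhood of $c$, or of an arc of $c$ if $c$ is a line. By continuity of the anchor, it is transverse to the fibers of this neighborhood. So $c$ is a circle, and $c_j$ covers it.

Suppose that $c=\{x\}$. Along $\gamma_j$, the linearized isotopy carries the tangent line of $c_j$ through all directions. In the limit, the linear action of $G_x$ on $T_xM_0$ is transitive on lines. A solvable Lie algebra of matrices with real eigenvalues preserves a line, so $x$ is elliptic. Near $x$, the field $v_0^\sharp$ is transverse to the rays from $x$ and tangent to $c_j$. So $c_j$ winds around $x$.

In both cases, infinitely many $c_j$ are disjoint essential simple curves in one annulus. Take three of them. The disc leaf bounded by the middle one is a component of its complement, and so contains one of the other two. This is absurd.
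\end{proof}

\subsection{Separating the Bimodule over a Disc Leaf}
Let $\calS$ be a disc leaf whose frontier $c$ is a circle. Cutting along $c$ completes it to a closed disc $\widehat\calS$, with an immersion into $M_0$. Cutting in the same way completes $V=p_1(p_0^{-1}\calS)$ to a manifold $\widehat V$ with boundary $Z$. Put $\widehat P=\widehat\calS\times_{M_0}P$. The induced maps $p_0\colon\widehat P\to\widehat\calS$ and $p_1\colon\widehat P\to\widehat V$ have the same fibers as before, and each pulls the boundary back to $\partial\widehat P$.

\begin{lemma}\label{lem:disc}
Let $C\subset\widehat P$ be compact, and assume that no two points of $C\cap\partial\widehat P$ in the same $p_1$-fiber differ by a long arrow. Then there are a Hausdorff manifold with boundary $\Sigma_\calS$ and a local diffeomorphism $\Sigma_\calS\to\widehat P$ such that:
\begin{enumerate}
\item it is bijective on the boundaries;
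\item it has a smooth section over $\inte C$;
\item the maps from $\Sigma_\calS$ to $\widehat\calS$ and $\widehat V$ have $1$-connected fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The isotropy groups over $\calS$ are isomorphic to $\R$, so $\widehat P\setminus\partial\widehat P\cong\calS\times V\times\R$. Let $u$ be the last coordinate. Choose collar coordinates $(\theta,a)\in\R/\Z\times[0,1)$ on $\widehat\calS$ and $(z,b)\in Z\times[0,1)$ on $\widehat V$.

\smallskip\noindent\emph{Step 1: a Hausdorff collar.}
The fiber bundle $\partial\widehat P\to Z$ has $1$-connected fibers, so $\theta$ lifts to a real function over each small ball in $Z$. On each fiber the lift is onto $\R$, its level sets are the orbits of the groups $G_x^0$, and its oscillation on $C$ is less than $1$. Subtract constants from local lifts and patch them with a partition of unity on $Z$. This gives $\psi_0\colon\partial\widehat P\to\R$ and $\lambda\colon Z\to\R/\Z$ with
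\[
\psi_0\equiv\theta-\lambda\pmod\Z,\qquad|\psi_0|<\tfrac12\ \text{ on }C\cap\partial\widehat P.
\]
By compactness, there are $\eps,\delta>0$ such that $C\cap\{a\le\eps\}$ lies in $\{b<\frac12\}$, and $\theta-\lambda$ is there within $\frac12-2\delta$ of zero.

Over $\{a<\eps,\ b<1\}\subset\widehat P$, consider the covering space of pairs $(\xi,\psi)$ with $\psi\in\R$ and $\psi\equiv(\theta-\lambda)(\xi)$. Delete all its boundary except the graph of $\psi_0$, and call the result $\Omega$. Distinct non-separated points of $\widehat P$ lie on the boundary, and $\psi_0$ takes different values at them by Lemma~\ref{lem:nonsep}. Hence $\Omega$ is Hausdorff.

We have $\Omega\setminus\partial\Omega=\widetilde E\times\R$, where $\widetilde E$ covers $E=\{0<a<\eps,\ 0<b<1\}\subset\calS\times V$. The nonempty fibers of $\widetilde E$ over $V$ are copies of $(0,\eps)\times\R$. Those over $\calS$ are copies of $\widetilde Z\times(0,1)$, where $\widetilde Z$ is the cyclic cover defined by $\lambda$. The map $(p_1,\psi_0)$ submerses a $p_0$-fiber in $\partial\widehat P$ onto $\widetilde Z$ with connected fibers. So $\widetilde Z$ is $1$-connected, and hence so are all nonempty fibers of $\widetilde E$.

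\smallskip\noindent\emph{Step 2: a gluing region with connected fibers.}
Put $\ell=\eta(a)\log\frac b{1-b}$, where $\eta$ is a positive smooth function on $(0,\eps]$, so small that $|\ell|\le\delta$ on $C\cap\{0<a\le\eps\}$. Let
\[
O=\{|\psi-\ell|<\tfrac12\}\subset\widetilde E,
\]
and let $\Gamma$ be the closure in $\calS\times V$ of $\{\theta-\lambda-\ell\equiv\frac12\}\subset E$. Then $O$ maps diffeomorphically onto $E\setminus\Gamma$, and $C$ misses $\Gamma\times\R$.

The set $O$ meets every nonempty fiber of $\widetilde E$ in a nonempty connected set. For a fiber over $V$, the intersection is a strip around a graph. For a fiber over $\calS$, it submerses onto $\widetilde Z$ with interval fibers, because $\ell(a,\cdot)$ is a diffeomorphism $(0,1)\to\R$.

\smallskip\noindent\emph{Step 3: gluing.}
Choose a continuous function $m$ on $\calS$ such that $\{u\ge m\}$ is closed in $\widehat P$. For this, take compact sets $N_1,N_2,\dots$ whose interiors cover $\widehat P$, and require $m>u$ on $N_i\cap\{0<a<1/i\}$; these conditions are locally finite on $\calS$. Let $\Sigma_\calS$ be the union of
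\[
\Omega\setminus\{(e,u)\mid e\in\widetilde E\setminus O,\ u\ge m\}
\quad\text{and}\quad
(\calS\times V\times\R)\setminus\{(e,u)\mid e\in\Gamma,\ u\le m\},
\]
glued along $O\times\R$.

Suppose that a sequence in $O\times\R$ converges in both pieces to points outside $O\times\R$. Then the first limit has $u<m$ and the second has $u>m$, although they lie over the same point of $\calS\times V\times\R$. This is impossible, so $\Sigma_\calS$ is Hausdorff.

Property (1) is clear, and it gives (3) over boundary points. Over other points, forgetting $u$ maps the two pieces and their intersection onto $\widetilde E$, $\calS\times V$ and $O$, with interval fibers. The manifold $V$ is $1$-connected, since $V\times\R$ is a fiber of $p_0$. Each fiber of $\Sigma_\calS$ is therefore either one $1$-connected open set, or the union of two with nonempty connected intersection. Van Kampen's theorem gives (3).

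For (2), include $C\setminus\partial\widehat P$ in the second piece, and lift $C\cap\{a<\eps\}$ to the first by requiring $|\psi|<\frac12$. The two maps agree on the overlap, because $|\psi-\ell|<\frac12$ there.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that a disc leaf has a point $x$ as its frontier. Then it is $M_0\setminus\{x\}$. Since $G_x$ is contractible, $p_0^{-1}(x)\cong G_x\times Z$, with $Z$ a $1$-connected leaf of $M_1$. Choose an open ball $B\subset G_x$ around $1_x$ such that $BB^{-1}$ lies in a Hausdorff open subset of $G$. By~\eqref{eq:nonsep}, the open set $\Sigma=P\setminus((G_x\setminus B)\times Z)$ is Hausdorff. Its fibers are fibers of $P$ or copies of $B$ and $B\times Z$, and we are done.

Otherwise all disc leaves have circles as frontiers. Choose compact sets $C_1\subset C_2\subset\cdots$ whose interiors cover $P$. The arrows relating two points of $C_i$ form a compact set. By Lemma~\ref{lem:finite}, we can assign to each disc leaf $\calS$ a set $C_\calS\in\{\emptyset,C_1,C_2,\dots\}$ so that:
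\begin{itemize}
\item the preimage of $C_\calS$ in $\widehat P$ satisfies the hypothesis of Lemma~\ref{lem:disc};
\item each $C_i$ is contained in $C_\calS$ for all but finitely many $\calS$.
\end{itemize}
Let $P'\subset P$ be the part lying over no disc leaf, and put
\[
\Sigma=P'\sqcup\bigsqcup_\calS(\Sigma_\calS\setminus\partial\Sigma_\calS).
\]

Near $\xi\in P'\cap\inte C_i$, define a section of $\Sigma\to P$ as follows. On $P'$ it is the identity. Over each $\calS$ with $C_i\subset C_\calS$, it is the section of Lemma~\ref{lem:disc}(2). Each of the finitely many other disc leaves either stays away from $p_0(\xi)$ or has $p_0(\xi)$ on its frontier. In the latter case, use the local inverse of $\Sigma_\calS\to\widehat P$ at the boundary. The germs of these sections at points of $P'$ do not depend on the choices, by Lemma~\ref{lem:disc}(1). Together with the charts of the $\Sigma_\calS$, the sections thus make $\Sigma$ a second countable manifold, possibly non-Hausdorff, and make $\Sigma\to P$ a local diffeomorphism. Every fiber lies in $P'$ or in a single $\Sigma_\calS$, so it is $1$-connected.

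Suppose that a sequence in $\Sigma$ has two distinct limits. They lie over the same point of $M_0$. This point is not in a disc leaf, because the $\Sigma_\calS$ are Hausdorff. So the limits are distinct points of $P'$. By Lemma~\ref{lem:nonsep}, a subsequence lies over one disc leaf $\calS$, and we may assume that its projection converges in $\widehat\calS$. It then has two distinct limits in $\partial\Sigma_\calS$, a contradiction. Hence $\Sigma$ is Hausdorff, and the pull-back of the dual pair on $P$ is the required dual pair.
\end{proof}

\section{The Range of Transitivity}\label{sec:counter}

We give two examples in which the conditions of Theorem A are not equivalent, and then deduce Theorem C.

\begin{proposition}\label{prop:high}
For each $k\ge2$, there are Dirac--Jacobi manifolds of positive dimension which fit in a gauge span with $k$-connected fibers, but in no dual pair with $k$-connected fibers.
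\end{proposition}

\begin{proof}
Let $M_0=S^k$ and $0\ne\eta\in\pi_{k+1}(S^k)$. For large $m$, represent $\eta$ by an embedded sphere in $S^k\times S^{m-1}$. Its normal bundle is stably trivial, hence trivial. Attach a $(k+2)$-handle to $S^k\times D^m$ along it, and let $M_1\simeq S^k\cup_\eta e^{k+2}$ be the interior of the result. Take trivial line bundles and $\calL_i=DL_i$.

The open cocore $Z\subset M_1$ has a neighborhood $\R^{k+2}\times Z$, and $M_1\setminus Z\cong S^k\times\R^m$. With $B\subset\R^{k+2}$ the open unit ball, put
\[
M=\{(y,w)\in M_1\times B\mid y\notin\{w\}\times Z\}.
\]
Each fiber of $M\to M_1$ is $B$ with at most one point removed, so it is $k$-connected. Moving $w$ to $0$ by compactly supported diffeomorphisms of $\R^{k+2}$ identifies $M$ with $(M_1\setminus Z)\times B$. So $M$ submerses onto $S^k$ with contractible fibers. With $\varpi=0$, this is a gauge span.

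Suppose that $\Sigma$ is a dual pair with $k$-connected fibers, and let $h$ be the ratio of the two trivializations of its line bundle. Bijectivity of $\kappa_0$ says that $(\varphi_0,\log|h|)$ restricts to a local diffeomorphism from each $\varphi_1$-fiber to $S^k\times\R$. These fibers are thus noncompact $k$-connected $(k+1)$-manifolds, so they are contractible. By Lemma~\ref{lem:sub}, $\varphi_1$ is a homotopy equivalence and $\varphi_0$ is an isomorphism on $\pi_k$. We obtain a map $M_1\to S^k$ which restricts to a homotopy equivalence on $S^k\subset M_1$. This is impossible, since $\eta$ vanishes in $M_1$.
\end{proof}

The next example shows that the bound of Theorem A is sharp for $k=0$.

\begin{proposition}\label{prop:zero}
Let $M_0$ be a point with the zero Jacobi structure. Let $M_1=\mathbb CP^2\times\mathbb CP^2$, with the Jacobi structure of the symplectic form $\omega=\omega_{FS}\oplus\sqrt2\,\omega_{FS}$. They fit in a gauge span with connected fibers, but in no dual pair with connected fibers.
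\end{proposition}

\begin{proof}
A closed $2$-form $\omega$ defines, on the trivial line bundle, the Dirac--Jacobi structure
\[
\calL_\omega=\{(X,\iota_X\omega+c\,j^11)\mid X\text{ a tangent vector},\ c\in\R\}.
\]
Closed Atiyah $2$-forms are the differentials of the Atiyah $1$-forms $\theta\circ\sigma$, with $\theta$ an ordinary $1$-form, and they act by $\calL_\omega\mapsto\calL_{\omega+d\theta}$. As $\omega$ becomes exact on $S^5\times S^5$, this manifold carries a gauge span with connected fibers.

Suppose that $\Sigma$ is a dual pair with connected fibers. The two pulled-back structures have the same projection to $DL$, so the two trivializations of $L$ define the same flat connection. It follows that $\varphi_1^*\omega$ is exact. As $[\omega]$ is injective on $H_2(M_1;\Z)$, the map $\varphi_1$ is zero on $H_2$. Its fibers are lines or circles, oriented by $\kappa_0$. By Poincar\'e duality, fiber integration $H_c^7(\Sigma)\to H^6(M_1)$ vanishes, with real coefficients.

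The points with circular fiber form an open set $U\subset M_1$, over which $\varphi_1$ is a circle bundle. The sheaf $R^0\varphi_{1!}\R$ is the constant sheaf on $U$ extended by zero, and $R^1\varphi_{1!}\R$ is constant. Their extension class $e\in H^2_c(U)$ gives an exact sequence
\[
H_c^7(\Sigma)\longrightarrow H^6(M_1)\xrightarrow{\ \cup e\ }H^8_c(U).
\]
Thus $\cup e$ is injective. Write $e=\sum e_\nu$ according to the components of $U$. By Poincar\'e duality, the images of the $e_\nu$ span $H^2(M_1)\cong\R^2$. So two of them are nonzero, and their product vanishes because their supports are disjoint. But in $\R[x,y]/(x^3,y^3)$ a product of two nonzero linear forms is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem C]
The positive assertions follow from Proposition~\ref{prop:weak} and Theorems A and B.

For the negative ones, take a gauge span $M_0\leftarrow M\to M_1$ from Proposition~\ref{prop:high} or~\ref{prop:zero}, and equip $M$ with $\Phi_0^!\calL_0$. Then $M_0\leftarrow M=M$ and $M=M\to M_1$ are gauge spans, with forms $0$ and $\varpi$. Compose them with the self-dual pairs of $M_0$ and $M_1$ from Lemma~\ref{lem:self}. We get weak dual pairs with $k$-connected fibers, of dimension $\dim M+\dim M_i+1$. These are dual pairs. So $M_0$ is related to $M$, and $M$ to $M_1$, but $M_0$ is not related to $M_1$.
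\end{proof}

\appendix
\section{Dual Pairs in Dirac and Poisson Geometry}\label{sec:Dirac}

For Dirac manifolds, define gauge spans and the maps $\kappa_i$ as in Section~\ref{sec:review}, with $TM$ in place of $DL$. By~\cite[Proposition 6]{FM}, a weak dual pair is a gauge span with $\operatorname{rank}K=\dim M-\dim M_0-\dim M_1$. This again means that the $\kappa_i$ are surjective.

\begin{proof}[Proof of Theorem D]
The proofs of Lemma~\ref{lem:self} and Proposition~\ref{prop:weak} apply, starting from the self-dual pair of~\cite[Main Theorem]{FM}. Now $n_0=\dim M_1$ and $n_1=\dim M_0$, so Theorem~\ref{thm:slice} gives the first assertion.

Let $k=1$, and let $M_0$ be connected of dimension at most $2$. Its leaves have either trivial $\pi_2$ or trivial isotropy algebra, so it integrates to a presymplectic groupoid~\cite{BCWZ,CF1}. Lemmas~\ref{lem:P} and~\ref{lem:nonsep} hold with the same proofs. The isotropy algebras have dimension at most $2$, and at a point leaf $B_v$ is the transpose of $\ad_v$. So there are no elliptic points. Circle leaves and disc leaves cannot coexist, because the parity of the dimension of the leaves is constant on a connected Dirac manifold. Hence~\eqref{eq:nonsep} never occurs, and $P$ is itself a Hausdorff dual pair.

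Finally, if the legs of a dual pair are Poisson, the kernel of its $2$-form lies in $\ker T\varphi_0\cap\ker T\varphi_1$, so it vanishes. Such dual pairs are therefore exactly the full symplectic dual pairs. The last assertion now follows from Proposition~\ref{prop:weak}.
\end{proof}

\begin{remark}
For $k=1$, the relation on Poisson manifolds is Xu's Morita equivalence with completeness omitted. The two relations agree when the source-simply connected groupoid $G$ of $M_0$ exists and is Hausdorff (compare~\cite{Vil}). Indeed, the proof of Lemma~\ref{lem:P} works in any dimension and gives a Hausdorff dual pair $P$. Hamiltonian flows lift from $M_0$ through the action of $G$. Hamiltonian vector fields on $M_1$ lift to invariant vector fields on the principal $G_x$-bundles $p_0^{-1}(x)$. So both maps are complete.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Be} M. Bertelson, \emph{A h-principle for open relations invariant under foliated isotopies}, arXiv:math/0011045.
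\bibitem{BSTV} A. M. Blaga, M. A. Salazar, A. G. Tortorella, C. Vizman, \emph{Contact dual pairs}, arXiv:1903.05250.
\bibitem{BCWZ} H. Bursztyn, M. Crainic, A. Weinstein, C. Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math. J. 123 (2004).
\bibitem{BR} H. Bursztyn, O. Radko, \emph{Gauge equivalence of Dirac structures and symplectic groupoids}, Ann. Inst. Fourier 53 (2003).
\bibitem{CF1} M. Crainic, R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003).
\bibitem{CF2} M. Crainic, R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004).
\bibitem{dHL} M. del Hoyo, D. L\'opez Garcia, \emph{On Hausdorff integrations of Lie algebroids}, arXiv:2003.14364.
\bibitem{Ep} D. B. A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966).
\bibitem{Fo} F. Forstneri\v{c}, \emph{Holomorphic submersions from Stein manifolds}, arXiv:math/0309093.
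\bibitem{FM} P. Frejlich, I. M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac geometry}, Math. Z. 289 (2018); arXiv:1602.02700.
\bibitem{GRW} S. Galatius, O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018).
\bibitem{Gi} V. L. Ginzburg, \emph{Grothendieck groups of Poisson vector bundles}, J. Symplectic Geom. 1 (2001).
\bibitem{IW} D. Iglesias Ponte, A. Wade, \emph{Integration of Dirac--Jacobi structures}, J. Phys. A 39 (2006).
\bibitem{La} N. P. Landsman, \emph{Quantized reduction as a tensor product}, arXiv:math-ph/0008004.
\bibitem{ST} J. Schnitzer, A. G. Tortorella, \emph{Weak dual pairs in Dirac--Jacobi geometry}, arXiv:2109.08037.
\bibitem{Sha} J.-P. Sha, \emph{Handlebodies and $p$-convexity}, J. Differential Geom. 25 (1987).
\bibitem{Vil} J. Villatoro, \emph{Poisson manifolds and their associated stacks}, arXiv:1703.03542.
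\bibitem{Vit} L. Vitagliano, \emph{Dirac--Jacobi bundles}, J. Symplectic Geom. 16 (2018); arXiv:1502.05420.
\bibitem{W} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983).
\bibitem{Xu} P. Xu, \emph{Morita equivalence of Poisson manifolds}, Comm. Math. Phys. 142 (1991).
\end{thebibliography}

\end{document}
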